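\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{conj}[subsection]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\nc}{\newcommand}
\nc{\BC}{\mathbb C} \nc{\BZ}{\mathbb Z}
\nc{\fg}{\mathfrak g} \nc{\fk}{\mathfrak k} \nc{\fp}{\mathfrak p}
\nc{\fl}{\mathfrak l} \nc{\fm}{\mathfrak m} \nc{\fn}{\mathfrak n}
\nc{\fz}{\mathfrak z} \nc{\ff}{\mathfrak f} \nc{\fr}{\mathfrak r}
\nc{\fh}{\mathfrak h} \nc{\fa}{\mathfrak a} \nc{\ft}{\mathfrak t}
\nc{\fv}{\mathfrak v} \nc{\fs}{\mathfrak s}
\nc{\fsl}{\mathfrak{sl}} \nc{\fgl}{\mathfrak{gl}}
\nc{\fso}{\mathfrak{so}} \nc{\fsp}{\mathfrak{sp}}
\nc{\CI}{\mathcal I} \nc{\CO}{\mathcal O} \nc{\CL}{\mathcal L} \nc{\CF}{\mathcal F}
\nc{\ad}{\operatorname{ad}} \nc{\tr}{\operatorname{tr}}

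\begin{document}

\title[Toda Hamiltonians and affine Gelfand--Tsetlin bases]
{Quantum non-abelian Toda Hamiltonians and affine Gelfand--Tsetlin bases
of types $B$, $C$, $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\theta$ be an automorphism of finite order of a simple Lie algebra
$\fg$, and let $\chi$ be a semisimple vector of degree one. We prove that
the local conservation laws of the associated non-abelian affine Toda
equation lift to commuting Hamiltonians in the affine vertex algebra of
$\fg^\theta$ whenever $\theta$ is an involution or $\chi$ is stable.
At generic level this gives the infinite families of quantum conserved
charges expected in all symmetric space sine-Gordon models. We use it to
construct affine Gelfand--Tsetlin algebras of orthogonal and symplectic
type, and we prove that they have simple spectrum on the universal Verma
modules.
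\end{abstract}

\maketitle

\section{Introduction}

This note starts from the affine Gelfand--Tsetlin bases of \cite{ffnr,t}.
In \cite{t} the quantum toroidal algebra is made to act on the $K$-theory
of affine Laumon spaces. Its Cartan currents commute, and the fixed points
form their joint eigenbasis. Bases of this kind have since been obtained
for a large class of irreducible $\widehat{\fgl}_n$-modules \cite{bmrt}.
These constructions depend on a toroidal or Yangian symmetry of type $A$.
The finite Gelfand--Tsetlin basis, however, exists for $\fso_n$ as well
\cite{m}. Its affine version requires a large commuting family of
Hamiltonians in each coset $\widehat{\fso}_m/\widehat{\fso}_{m-1}$.

We obtain such families from a general quantization theorem. A periodic
grading $\fg=\bigoplus_{i\in\BZ/N}\fg_i$ and a semisimple vector
$\chi\in\fg_1$ define a non-abelian affine Toda equation. Its quantum local
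integrals of motion are the zero modes of the affine vertex algebra of
$\fg_0$ that commute with the integral of the primary field $\chi$.
Feigin and Frenkel proved that they exist for the principal grading
\cite{ff1}, and they treated the trivial grading in \cite{ff2}. For $N=2$
one gets the symmetric space sine-Gordon models \cite{bps}.
Castro-Alvaredo and Miramontes \cite{cm} conjectured that all the massive
ones are quantum integrable. Their evidence was the construction of charges
of spin $3$ for split symmetric spaces, together with the charges of
spin $2$ found for group manifolds in \cite{fghm}.

Theorem~\ref{main} determines the quantum integrals of motion of every
spin at generic level, and shows that they commute. It applies to every
symmetric space with any semisimple $\chi\ne0$. It also applies to every
stable grading, inner or outer; these are indexed by the regular elliptic
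classes of twisted Weyl groups \cite{rlyg}.

Three ideas in the proof come from \cite{ff1}. Differential polynomials
form a coinduced module, integrals of motion are classes in its first
cohomology, and a parity argument can remove the obstructions. For the
classical part see also \cite{n}. In our setting the parity is supplied by
charge conjugation. The main new step is Proposition~\ref{serre}. It shows
that the obstruction satisfies the Serre relations, without free fields or
a quantum BGG resolution. It uses the relation between logarithmic forms
and free Lie algebras due to Schechtman and Varchenko \cite{sv}.

In Section~\ref{gt} we apply the theorem to the pairs $(\fsl_m,\fso_m)$ and
$(\fsl_{2m},\fsp_{2m})$. The resulting commutative algebras have simple
spectrum on the universal Verma modules over $\widehat{\fso}_n$ and
$\widehat{\fsp}_{2n}$ (Theorem~\ref{basis}). We call their eigenbases the
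{\em affine Gelfand--Tsetlin bases} of these types. In contrast with
\cite{t}, we do not obtain formulas for matrix coefficients, and we do not
specialize the bases to integrable modules.

\section{Periodic gradings and local integrals of motion}

\subsection{Periodic gradings}
Let $\fg$ be a complex simple Lie algebra with a nondegenerate invariant
form $(\ ,\ )$. Let $\theta$ be an automorphism of order $N\geq1$, with
eigenspace decomposition $\fg=\bigoplus_{i\in\BZ/N}\fg_i$. Put $\fk=\fg_0$
and $\fp=\fg_1$, so that $\fp^*=\fg_{-1}$.

Fix a nonzero semisimple $\chi\in\fp$. Let $\fl$ be its centralizer in
$\fg$, let $\fz$ be the center of $\fl$, and put $\fm=\fl\cap\fk$. The
vector $\chi$ is {\em stable} if $\fl$ is a Cartan subalgebra and $\fm=0$.
We will use the following condition:
\begin{equation}\label{star}
\text{some involution $\sigma$ of $\fg$ commutes with $\theta$ and acts on
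$\fz$ by $-1$.}
\end{equation}

\begin{lem}\label{chev}
Condition \eqref{star} holds if $\theta^2=1$, and also if $\chi$ is stable.
\end{lem}

\begin{proof}
If $\theta=1$, take a Chevalley involution for a Cartan subalgebra
containing $\chi$. If $\chi$ is stable, put $\fh=\fl$. If $N=2$, let $\fh$
be a $\theta$-stable Cartan subalgebra containing a Cartan subspace
$\fa\subset\fp$ with $\chi\in\fa$. In both cases $\fz\subset\fh$.

Let $H$ be the corresponding torus of the adjoint group, $Q$ the root
lattice, and $\sigma_0$ a Chevalley involution equal to $-1$ on $\fh$.
Then $\theta\sigma_0\theta^{-1}=t\sigma_0$ with $t\in H$. For $h\in H$ the
involution $h\sigma_0$ commutes with $\theta$ exactly when
$t=h\,\theta(h)^{-1}$. Such an $h$ exists if $\beta(t)=1$ for all
$\beta\in Q^\theta$.

In the stable case $Q^\theta=0$. If $N=2$, then $t\,\theta(t)=1$, so every
$\gamma+\theta\gamma$ with $\gamma\in Q$ is trivial on $t$. A root $\alpha$
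vanishing on $\fa$ is also trivial on $t$, because the root spaces of
$\pm\alpha$ lie in $\fk$. These elements generate $Q^\theta$: modulo the
roots vanishing on $\fa$, the map $-\theta$ permutes the basis given by the
white vertices of the Satake diagram.
\end{proof}

\subsection{Weyl modules}
We work over $R=\BC[[\hbar]]$. Consider the modes $u_n$, for $u\in\fk$ and
$n\in\BZ$, with
$$[u_m,v_n]=\hbar[u,v]_{m+n}+m\delta_{m,-n}
\Big(\hbar(u,v)-\frac{\hbar^2}{2}\tr_\fk(\ad u\,\ad v)\Big).$$
Thus the $u_n/\hbar$ span $\widehat\fk$ at shifted level
$\hbar^{-1}(\ ,\ )$.

For a finite-dimensional semisimple $\fk$-module $U$, let $W(U)$ be the
induced module in which $u_0$ acts on $U$ by $\hbar u$ and $u_nU=0$ for
$n>0$. It is graded by {\em weight}: $U$ has weight $0$ and $u_{-n}$ has
weight $n$. The module $V=W(\BC)$ is a vertex algebra acting on every
$W(U)$. We write $S_{(0)}$ for the residue of the field of $S\in V$.

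Let $\{u^a\}$ be an orthonormal basis of $\fk$. The Sugawara operator
$T=L_{-1}$ on $W(U)$ is given by
$$[T,u_n]=-nu_{n-1},\qquad Tw=\sum_a u^a_{-1}(u^aw)\quad(w\in U).$$

The ring $A=V/\hbar V$ is the polynomial ring in the $u^a_{-n}$, $n\ge1$.
The operator $T$ induces a derivation $\partial$ of $A$. Put
$$J(z)=\sum_{a}\sum_{n\geq1}u^a_{-n}z^{n-1}\otimes u^a,\qquad
J=J(0)\in A\otimes\fk.$$
Then $W(U)/\hbar W(U)=A\otimes U$, and $T$ acts on it as $\partial+J$.
Since $\partial$ raises the number of derivatives by one and $J$ preserves
it,
\begin{equation}\label{kerT}
\ker(T|_{A\otimes U})=U^\fk .
\end{equation}

\subsection{Local integrals of motion}
The Lie algebra $\fm[z]$ acts on $W(U)$, and hence on $A\otimes U$, by
$yz^n\mapsto y_n/\hbar$. We call a vector {\em invariant} if $\fm[z]$ kills
it. The invariants in $V$ form the coset vertex algebra of $\fm\subset\fk$.
The relation $[y_n,T]=ny_{n-1}$ and descending induction on $n$ show that
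$w$ is invariant if and only if $Tw$ is.

Let $j\geq1$. An {\em integral of motion of spin $j$} is the class in
$V/TV$ of an invariant vector $S$ of weight $j+1$ such that
$$\hbar^{-1}S_{(0)}\chi\in T\,W(\fp).$$
Here $\chi$ is regarded as a vector of weight $0$ in $W(\fp)$. These
classes form an $R$-module $\CI_j$. The same definition modulo $\hbar$
gives the space $\overline{\CI}_j\subset A/\partial A$ of classical
integrals of motion. The Lie bracket $[S,S']=S_{(0)}S'$ on $V/TV$ maps
$\CI_i\times\CI_j$ to $\CI_{i+j}$.

\begin{thm}\label{main}
Suppose that $\theta^2=1$, or that $\chi$ is stable, or more generally that
\eqref{star} holds. Then for all $i,j\ge 1$:

a) $\CI_j$ is free of rank $\dim(\fz\cap\fg_j)$, and
$\CI_j/\hbar\CI_j=\overline{\CI}_j$;

b) $[\CI_i,\CI_j]=0$.
\end{thm}

\begin{rem}\label{level}
The equations defining $\CI_j$ are linear, with coefficients in
$\BC[\hbar]$. So the dimension formula and the commutativity hold over
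$\BC(\hbar)$, and for all complex $\hbar$ outside a countable set. At any
remaining $\hbar\ne0$, a limit in the Grassmannian of the weight $j+1$ part
of $V/TV$ still gives commuting subspaces of the same dimensions.
\end{rem}

\section{Proof of Theorem~\ref{main}}

\subsection{The loop algebra}
Put $L=\bigoplus_{i\in\BZ}\fg_{-i}\lambda^i$ and $\fn=L_{>0}$, so that
$\chi/\lambda\in L_{-1}$. By \cite[Chapter 8]{k}, $L$ is the derived algebra
of an affine Kac--Moody algebra modulo its center. The grading is given by
$\deg e_i=s_i\geq0$ on the Chevalley generators. All $s_i$ are at most $1$.
Otherwise $\chi/\lambda$ would lie in a graded subalgebra of finite type,
and $\chi$ would be nilpotent.

Hence $\fn$ is a quotient of the free Lie algebra $\ff$ on $\fp^*$. The
bracket $\fp\times\fp^*\to\fk$ extends by the Leibniz rule to brackets
$\fp\times\ff_d\to\ff_{d-1}$. Let $\fr=\bigoplus_{d\ge2}\fr_d\subset\ff$ be
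the $\fk$-module generated by the Serre elements
$$(\ad e_i)^{1-a_{ij}}e_j,\qquad s_i=1,\quad j\neq i.$$
By the Gabber--Kac theorem \cite[Theorem 9.11]{k}, $\fr$ generates the kernel
of $\ff\to\fn$. The Serre elements commute with all negative Chevalley
generators, so
\begin{equation}\label{prim}
[\fp,\fr]=0.
\end{equation}

By \cite{gl}, the lowest weights of the $\fk$-module $H_p(\fn)$ are
$\hat\rho-w\hat\rho$, where $\hat\rho$ is the affine Weyl vector and $w$
has length $p$. The lowest weights of $\fr$ have the same form. Since
$|w\hat\rho|=|\hat\rho|$, such a weight is not a multiple of the null root
unless $w=1$. Therefore
\begin{equation}\label{GL}
H^p(\fn)^\fk=0\ \ (p>0),\qquad \fp^\fk=0,\qquad \fr^\fk=0.
\end{equation}
By the K\"unneth formula, the first equality also holds for a periodic
grading of a semisimple Lie algebra.

\subsection{The dressing action}
Define $\Psi(z)$ by $\Psi'=\Psi\,\ad(J(z)+\chi/\lambda)$ and $\Psi(0)=1$.
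It involves only nonpositive powers of $\lambda$. Let $G(z)$ be its
coefficient of $\lambda^0$. For $X\in\fn$ put $X(z)=\Psi(z)^{-1}X$, and let
$X(z)_1$ be the coefficient of $\lambda$ in $X(z)$. Define a derivation
$\rho(X)$ of $A$ by
$$\rho(X)J(z)=[\chi,X(z)_1].$$
It lowers the weight by the degree of $X$. For $X$ in $\fn$ or in $\ff$,
put $X^\sharp=[J+\chi/\lambda,X]_{>0}$.

\begin{lem}\label{dress}
a) The map $\rho$ is an action of $\fn$. It commutes with $z\fm[z]$, and
$[\partial,\rho(X)]=\rho(X^\sharp)$.

b) As a graded module over $\fn\oplus z\fm[z]$, the ring $A$ is coinduced
from the trivial module over
$\fl_+=\bigoplus_{i>0}(\fl\cap\fg_{-i})\lambda^i$.
\end{lem}

\begin{proof}
a) The equation $X(z)'+[J(z)+\chi/\lambda,X(z)]=0$ gives
$\rho(X)\Psi=-\Psi\,\ad X(z)_{\leq0}$. Hence
$\rho(X)Y(z)=[X(z)_{\leq0},Y(z)]$. The series $[X,Y](z)$ and
$[X(z)_{\leq0},Y(z)]+[X(z),Y(z)_{\leq0}]$ have the same coefficient of
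$\lambda$. So $\rho$ is an action.

An element $y\in z\fm[z]$ sends $J(z)$ to $y'+[J(z),y]$, and therefore
sends $X(z)$ to $[X(z),y]$. Since $[y,\chi]=0$, it commutes with $\rho(X)$.
The last formula follows from
$\partial\Psi=\Psi'-\ad(J+\chi/\lambda)\Psi$.

b) At the origin $J(z)=0$, the vector field of $x\lambda^i$ is
$\frac{(-z)^{i-1}}{(i-1)!}(\ad\chi)^ix$, and that of $y\in z\fm[z]$ is
$y'$. Since $\chi$ is semisimple, we get a surjection
$\fn\oplus z\fm[z]\to\fk[z]$ with kernel $\fl_+$. Choose a homogeneous basis
of a complement to $\fl_+$ that is dual to the variables of $A$. Under
evaluation at the origin, ordered monomials in this basis pair
triangularly with the monomials of $A$. The claim follows from the PBW
theorem.
\end{proof}

\subsection{The classical complex}
Let $C^p(\fn)=(A\otimes\Lambda^p\fn^*)^{\fm[z]}$, with the
Chevalley--Eilenberg differential $\delta$. Define $C^p(\ff)$ in the same
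way. All duals are graded. The {\em degree} of a cochain is its weight plus
the total $\lambda$-degree of its arguments. Put
$$(T\omega)(X_1,\dots,X_p)=\partial\,\omega(X_1,\dots,X_p)
-\sum_i\omega(X_1,\dots,X_i^\sharp,\dots,X_p).$$
Then $\delta$ preserves the degree and $T$ raises it by one. The two
operators commute. This follows from Lemma~\ref{dress}a) and the identity
$$[X,Y]^\sharp=[X^\sharp,Y]+[X,Y^\sharp]+\rho(X)Y^\sharp-\rho(Y)X^\sharp,$$
which is the Leibniz rule because $\rho(X)J=[\chi/\lambda,X]_0$.

Restriction of $1$-cochains to $\fp^*$ commutes with $T$. By \eqref{prim},
so does restriction to $\fr$. Any $E\in A\otimes\fp$ extends uniquely to a
$1$-cocycle $\widehat E$ on $\ff$. If $r=\sum x_1\otimes\dots\otimes x_d$
lies in $\ff_d\subset(\fp^*)^{\otimes d}$, then
\begin{equation}\label{fox}
\widehat E(r)=\sum\rho(x_1)\cdots\rho(x_{d-1})E(x_d).
\end{equation}

The map $S\mapsto\delta S|_{\fp^*}$ is a derivation $A\to A\otimes\fp$. It
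commutes with $T$ and sends $u_{-1}$ to $[u,\chi]$. Integration by parts
gives, modulo $T(A\otimes\fp)$,
\begin{equation}\label{d0}
\delta S|_{\fp^*}\equiv\sum_{a,k}(-\partial)^k
\frac{\partial S}{\partial(\partial^ku^a_{-1})}\otimes[u^a,\chi].
\end{equation}
The right side is the reduction of $\hbar^{-1}S_{(0)}\chi$ modulo $\hbar$.

\begin{prop}\label{classical}
Put $\fz_+=\bigoplus_{i>0}(\fz\cap\fg_{-i})\lambda^i$.

a) The cohomology of $C^\bullet(\fn)$ is $\Lambda^\bullet\fz_+^*$, and $T$
acts on it by zero.

b) Every invariant vector of $A\otimes U$ lifts to an invariant vector of
$W(U)$.

c) The equation $\delta S=TY$ defines an isomorphism $S\mapsto[Y]$ from
$\overline{\CI}_j$ onto the degree $j$ part of $H^1(C^\bullet(\fn))$.
\end{prop}

\begin{proof}
a) By Lemma~\ref{dress}b) and Shapiro's lemma, the cohomology is
$H^\bullet(\fl_+)^\fm$. The isomorphism is evaluation at the origin
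followed by restriction to $\fl_+$. This map kills the image of $T$, since
$\chi$ commutes with $\fl_+$. Now write $\fl=\fz\oplus[\fl,\fl]$ and apply
\eqref{GL} to $[\fl,\fl]$.

b) Lemma~\ref{dress}b) gives $H^1(z\fm[z],A)=0$. So $z\fm[z]$-invariants
lift order by order in $\hbar$. Then project to the $\fm$-invariants.

c) By \eqref{d0}, $S\in\overline{\CI}_j$ means that
$\delta S|_{\fp^*}=TY$ for an invariant $Y\in A\otimes\fp$. This $Y$ is
unique by \eqref{kerT} and \eqref{GL}. The cocycles $\delta S$ and
$T\widehat Y$ on $\ff$ agree on generators, so they coincide. Restricting
to $\fr$ and using \eqref{kerT} and \eqref{GL} again, we get
$\widehat Y|_\fr=0$. Thus $\widehat Y$ is a cocycle on $\fn$.

The resulting map is surjective because $T$ acts by zero on cohomology. If
$\widehat Y=\delta S'$, then $S-TS'$ is a $0$-cocycle of positive degree,
hence zero. So the map is injective.
\end{proof}

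\begin{lem}\label{extend}
Let $E\in A\otimes\fp$ be invariant and homogeneous, and suppose that
$\widehat E|_\fr\in T(A\otimes\fr^*)$. Then there are
$\widetilde E\in C^1(\fn)$ and $\omega\in C^2(\fn)$ with
$$\widetilde E|_{\fp^*}=E,\qquad \delta\widetilde E=T\omega,\qquad
\delta\omega=0.$$
\end{lem}

\begin{proof}
Let $F^k$ consist of the cochains that vanish on arguments of total
$\lambda$-degree less than $k$. On the associated graded complex, $\delta$
becomes the differential $\delta_0$ with trivial coefficients, and $T$
becomes $T_0=\partial+J$. We use $\fk$-equivariant splittings of
$\delta_0$, so all cochains chosen below are invariant.

We construct $\widetilde E$ and $\omega$ with
$\delta\widetilde E-T\omega\in F^k$ and $\delta\omega\in F^k$ by induction
on $k$. For $k=2$ take $\widetilde E=E$ and $\omega=0$. The process
terminates because the degree is fixed.

Let $a$ and $b$ be the components of $\delta\widetilde E-T\omega$ and
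$\delta\omega$ in $\lambda$-degree $k$. Then $\delta_0b=0$ and
$\delta_0a=-T_0b$. By \eqref{kerT} and \eqref{GL}, $T_0$ is injective on
$A\otimes H^3(\fn)$. So $b$ is a coboundary. After changing $\omega$ by an
element of $F^k$ we have $b=0$, and hence $\delta_0a=0$.

It now suffices to show that $[a]\in T_0(A\otimes H^2(\fn))$. Indeed, if
$a=T_0a'+\delta_0a''$ with $\delta_0a'=0$, then the pair
$(\widetilde E-a'',\omega+a')$ works for $k+1$.

Pull everything back to $\ff$. There $H^2(\ff)=0$, and $\delta_0$ is
injective on $\ff_i^*$ for $i\geq2$. So $a=\delta_0c$ for a unique
$c\in A\otimes\ff_k^*$. Since $\fr$ generates the ideal of relations, the
rule $[a]\mapsto c|_{\fr}$ embeds $H^2(\fn)$ in $\fr^*$ as a direct summand
of $\fk$-modules. Thus we have to show that $c|_\fr$ lies in the image of
$T_0$.

As $\delta\omega\in F^{k+1}$, there is $\zeta\in F^2C^1(\ff)$ with
$\omega-\delta\zeta\in F^{k+1}$. The cochain
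$\eta=\widetilde E-\widehat E-T\zeta$ lies in $F^2$, and
$\delta\eta\equiv a$ modulo $F^{k+1}$. Hence $\eta\in F^k$, with leading
term $c$. Since $\widetilde E$ vanishes on $\fr$, we obtain
$$c|_{\fr_k}=-\widehat E|_{\fr_k}-T_0(\zeta|_{\fr_k}),$$
which lies in the image of $T_0$.
\end{proof}

\subsection{Conformal blocks}
We recall the standard description of genus zero conformal blocks of Weyl
modules at generic level \cite[Chapters 9, 10, 13]{fbz}. Let
$U=U_1\otimes\dots\otimes U_d$. Over $R[\hbar^{-1}]$ there is a unique
multilinear map $\Phi(w_1,\dots,w_d)$, with $w_i\in W(U_i)$ placed at the
point $z_i$, that has the following three properties.
\begin{itemize}
\item It takes values in the weight completion of $W(U)$, and each weight
component is regular off the diagonals $z_i=z_j$.
\item It intertwines the actions of the $\fk$-valued rational functions
with poles at $z_1,\dots,z_d,\infty$.
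\item For $w_i\in U_i$, its component of weight $0$ is
$w_1\otimes\dots\otimes w_d$.
\end{itemize}
This map is natural in the $U_i$ and equivariant under permutations. On
inputs of total weight $e$, its component of weight $n$ is homogeneous of
degree $n-e$.

Let $\Omega_{il}$ denote $\sum_au^a\otimes u^a$ acting in the factors $i,l$
of $U$, and put
$$\nabla_i=\frac{\partial}{\partial z_i}
+\hbar\sum_{l\neq i}\frac{\Omega_{il}}{z_i-z_l}.$$
The Knizhnik--Zamolodchikov equation and the Ward identity for $S\in V$ are
\begin{equation}\label{kz}
\Phi(\dots,Tw_i,\dots)=\nabla_i\Phi,\qquad
S_{(0)}\Phi=\sum_i\Phi(\dots,S_{(0)}w_i,\dots).
\end{equation}
In particular $T\Phi=\sum_i\nabla_i\Phi=\sum_i\partial\Phi/\partial z_i$.

Let $\Phi_n$ be the weight $n$ component of the restriction of $\Phi$ to
$U$, and put $\Omega=\sum_{i<l}\Omega_{il}$. Multiplying the first equation
of \eqref{kz} by $z_i$ and summing over $i$ gives
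$$n\Phi_n+\hbar(\Omega\Phi_n-\Phi_n\Omega)
=\sum_{i,a}\sum_{m\geq1}z_i^m\,u^a_{-m}\,\Phi_{n-m}\,(u^a)^{(i)}.$$
So $\Phi_n$ is a polynomial in the $z_i$ with no pole in $\hbar$. Modulo
$\hbar$, the restriction of $\Phi$ to $U$ is
$G(z_1)\otimes\dots\otimes G(z_d)$. Descendants at $z_d=0$ are computed
from
\begin{equation}\label{ward}
\Phi(p_1,\dots,p_{d-1},u_{-n}E)=u_{-n}\Phi(p_1,\dots,p_{d-1},E)
-\hbar\sum_{i<d}z_i^{-n}\Phi(\dots,up_i,\dots,E),
\end{equation}
where $p_i\in U_i$.

\subsection{A twisted residue}
Fix $d\geq2$. Let $\CO$ be the ring of translation invariant functions of
$z_1,\dots,z_d$ that are regular off the diagonals. We also regard them as
functions on $z_d=0$. Let $\CO_q$ be the span of the functions whose polar
hyperplanes form a system of rank at most $q$.

For a nonempty $P\subset\{1,\dots,d\}$, let $\CL_P$ be the span of the
products $\prod(z_i-z_l)^{-1}$ over the edges of a tree with vertex set
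$P$. For a word $w=(i_1,\dots,i_k)$ put
$$c_w=\frac1{(z_{i_1}-z_{i_2})\cdots(z_{i_{k-1}}-z_{i_k})}.$$
If $l$ occurs in $w$ and $i$ does not, a telescoping sum gives
\begin{equation}\label{insert}
\frac{c_w}{z_i-z_l}=\sum_{w'}c_{w'},
\end{equation}
where $w'$ runs over all insertions of $i$ into $w$ to the left of $l$. The
$c_w$ for orderings $w$ of $P$ span $\CL_P$. The relations among them are
spanned by the shuffle relations, and the annihilator of the shuffles is
the space of Lie words; see \cite{sv}.

\begin{lem}\label{residue}
There is an $S_d$-invariant, $\fk$-equivariant, $R$-linear map
$$\ell:(\CO\otimes\fp^{\otimes d})[[\hbar]]\to\fr_d^*[[\hbar]]$$
with the following properties:

a) $\ell(c_{(1,\dots,d)}\otimes v)=v|_{\fr_d}$;

b) $\ell\circ\nabla_i=0$ for all $i$, and $\ell$ kills homogeneous
functions of degree other than $1-d$;

c) $\ell(\CO_q\otimes\fp^{\otimes d})$ is divisible by $\hbar^{d-1-q}$.
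\end{lem}

\begin{proof}
Since $\fr_d$ consists of Lie elements, a) and $S_d$-invariance define
$\ell$ on $\CL_{\{1,\dots,d\}}\otimes\fp^{\otimes d}$.

Consider the de Rham complex of $\nabla$ over $R$. It contains the
subcomplex generated by the forms $d\log(z_i-z_l)$ with constant
coefficients. Modulo $\hbar$ the inclusion is a quasi-isomorphism \cite{a}.
Both complexes are $\hbar$-adically complete and torsion free, so the
inclusion itself is a quasi-isomorphism. Hence $\ell$ extends uniquely to a
map killing the images of all $\nabla_i$, provided that it kills the
elements
\begin{equation}\label{aomoto}
c_w\,c_{w'}\sum_{i\in w,\ l\in w'}\frac{\Omega_{il}}{z_i-z_l}\,(v\otimes v').
\end{equation}
Here $w,w'$ are complementary nonempty words, and $v,v'$ are tensors in the
corresponding factors.

By $\fk$-equivariance it is enough to pair $\ell$ with a Serre element.
Such an element has the form $r=(\ad e)^{d-1}e'$. Here $e=e_i$, and $e'$
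is $e_j$ if $s_j=1$ and $[e_i,e_j]$ if $s_j=0$.

Suppose first that $w$ has one letter, so that $v\in\fp$. By
\eqref{insert}, the value of $\ell$ on \eqref{aomoto}, paired with $r$, is
$-([v,r],v')$. This is zero by \eqref{prim}.

Suppose now that both words have at least two letters. As a function of
$v\otimes v'$, the value vanishes on shuffles in each of the two groups of
factors. So it is given by an element of $\ff_{|w|}\otimes\ff_{|w'|}$. The
operator $\sum_a u^a\otimes u^a$ preserves the line of $e\otimes e$ and the
span of $e\otimes e'$ and $e'\otimes e$. Therefore this element involves
$e'$ once, and all its other letters are $e$. One of its two factors is
then a Lie polynomial in $e$ alone of degree at least two, so it is zero.

This proves that $\ell$ exists. Its uniqueness gives equivariance under
$S_d$, under $\fk$ and under dilations, which completes a) and b).

For c) use descending induction on $q$. Let the poles of $F$ have rank
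$q<d-1$. The graph of these poles is disconnected; let $I$ be one of its
components. Then $F$ depends polynomially on a simultaneous translation of
the $z_i$, $i\in I$. So $F=\sum_{i\in I}\partial F_1/\partial z_i$ for some
$F_1$ with the same poles. By b),
$$\ell(F)=-\hbar\sum_{i\in I,\ l\notin I}
\ell\Big(\frac{\Omega_{il}F_1}{z_i-z_l}\Big).$$
The arguments on the right lie in $\CO_{q+1}\otimes\fp^{\otimes d}$.
\end{proof}

Since $\ell$ is $\fk$-equivariant, it extends to a map from
$\CO\otimes W(\fp^{\otimes d})$ to $W(\fr_d^*)$ that commutes with all
modes.

\begin{prop}\label{serre}
The formula
$$D(E)=\hbar^{1-d}\,\ell\big(\Phi(\chi,\dots,\chi,E)|_{z_d=0}\big)$$
defines a map $D:W(\fp)\to W(\fr_d^*)$ with the following properties:

a) $D$ commutes with $T$, and $D(S_{(0)}\chi)\in TW(\fr_d^*)$ for every
$S\in V$;

b) modulo $\hbar$ we have $D(E)=(-1)^{d-1}(d-1)!\,\widehat E|_{\fr_d}$.
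\end{prop}

\begin{proof}
Put $\CF=\sum_q\hbar^q\,\CO_q\otimes W(\fp^{\otimes d})$, completed by
weight. Lemma~\ref{residue}c) shows that $\ell(\CF)$ is divisible by
$\hbar^{d-1}$.

Let $I\subset\{1,\dots,d-1\}$, and let $P$ be its complement in
$\{1,\dots,d\}$. For $E\in W(\fp^{\otimes P})$, let $\Phi_I(E)$ be the block
with $\chi$ at each $z_i$, $i\in I$, and with $E$ at $0$. By \eqref{ward}
it lies in $\CF$. Modulo $\hbar\CF$ it is obtained from $E\bmod\hbar$ by
inserting in each factor $i\in I$ the operator
\begin{equation}\label{lead}
G(z_i)\chi-\hbar\sum_{a,n}z_i^{-n}\,G(z_i)[u^a,\chi]\,
\frac{\partial}{\partial u^a_{-n}},
\end{equation}
where the derivatives act on $E$ only. In particular $D$ has no pole in
$\hbar$.

a) By \eqref{kz} we have $T\Phi_I(E)-\Phi_I(TE)=\sum_{i<d}\nabla_i\Phi_I(E)$
for $I=\{1,\dots,d-1\}$. So $D$ commutes with $T$.

Modulo the image of $T$, the block $\Phi$ is translation invariant. Apply
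$\ell$ to the Ward identity \eqref{kz} with all $w_i=\chi$. The left side
gives zero, since $\Phi(\chi,\dots,\chi)$ is polynomial. By
$S_d$-invariance, the right side gives $d\,\hbar^{d-1}D(S_{(0)}\chi)$ modulo
the image of $T$. We may divide by $\hbar$, because $T$ is injective on
$A\otimes\fr_d^*$.

b) Let $\{p_b\}$ and $\{x_b\}$ be dual bases of $\fp$ and $\fp^*$. Let
$\rho_i=\sum_b\rho(x_b)\otimes p_b$, where $p_b$ is placed in a new tensor
factor labelled $i$. Write $p_{(i)}$ for the insertion of a vector $p$ in
that factor. From $[\partial,\rho(x)]=\rho([J,x])$ we get
\begin{equation}\label{comm}
[\rho_i,u_{-1}]=[u,\chi]_{(i)},\qquad
[T,\rho_i]=-\sum_l\Omega_{il}\,\chi_{(i)},
\end{equation}
where $l$ runs over the factors already present. Define
$$\Theta_I(E)=(-1)^{|I|}\sum c_{(i_1,\dots,i_k,d)}\,
\rho_{i_1}\cdots\rho_{i_k}E,$$
where the sum is over the orderings $(i_1,\dots,i_k)$ of $I$. We claim that
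for every $f\in\CL_P$,
\begin{equation}\label{claim}
\hbar^{-|I|}\ell(f\,\Phi_I(E))\equiv\ell(f\,\Theta_I(E))\pmod\hbar.
\end{equation}
For $P=\{d\}$ and $f=1$ this is b), by \eqref{fox} and
Lemma~\ref{residue}a).

We prove \eqref{claim} by induction on $|I|$. The case $I=\emptyset$ is
trivial. Let $\Delta:A\otimes\fp^{\otimes P}\to A\otimes\fr_d^*$ be the
difference of the two sides. It lowers the weight by $|I|>0$. It suffices
to show that $\Delta$ commutes with $T$ and with all $u_{-1}$. For then
$\Delta$ is $A$-linear, and it vanishes on $\fp^{\otimes P}$ by weight.

We need one observation. If $i\in I$ and $f'\in\CL_{P\cup\{i\}}$, then
\begin{equation}\label{freeze}
\ell(f'\,\Phi_I(E))\equiv\ell\big(f'\,\Phi_{I\setminus i}(\chi_{(i)}E)\big)
\pmod{\hbar^{|I|}}.
\end{equation}
Indeed, the second term of \eqref{lead} has an extra factor $\hbar$, and in
the presence of $f'$ it does not raise the rank of the poles. In the first
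term, $G(z_i)\chi-\chi$ is divisible by $z_i$. Now $z_i=z_i-z_d$ is a signed
sum of edges of any tree on $P\cup\{i\}$, so multiplication by $z_i$ lowers
the rank of the poles of $f'$. This proves \eqref{freeze}. The same holds
with any other vector of $\fp$ at $z_i$.

Take the commutator of each side of \eqref{claim} with $u_{-1}$. By
\eqref{ward} and \eqref{freeze}, the left side gives
$$-\sum_{i\in I}\hbar^{1-|I|}\,
\ell\Big(\frac f{z_i}\,\Phi_{I\setminus i}([u,\chi]_{(i)}E)\Big).$$
By \eqref{comm} and \eqref{insert}, the right side gives the same sum with
$\Theta_{I\setminus i}$ in place of $\hbar^{1-|I|}\Phi_{I\setminus i}$. The
two agree by induction.

Next take the commutator with $T$. For $i\in I$ and $l\in P$ put
$$B_i=\sum_{l\in I\setminus i}\frac{\Omega_{il}}{z_i-z_l}
+\sum_{l\in P}\frac{\Omega_{il}}{z_i},\qquad
f_{il}=f\Big(\frac1{z_i}-\frac1{z_i-z_l}\Big)\in\CL_{P\cup\{i\}}.$$
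By \eqref{kz} in the first case, and by \eqref{comm} and \eqref{insert} in
the second,
$$[T,\Phi_I]=\sum_{i\in I}\Big(\frac\partial{\partial z_i}+\hbar B_i\Big)\Phi_I,
\qquad
[T,\Theta_I]=\sum_{i\in I}B_i\,\chi_{(i)}\Theta_{I\setminus i}.$$
For any $F$ we have
$$f\Big(\frac\partial{\partial z_i}+\hbar B_i\Big)F
=\nabla_i(fF)+\hbar\sum_{l\in P}f_{il}\,\Omega_{il}F.$$
Apply this to $F=\Phi_I(E)$ and use \eqref{freeze}. The commutator of $T$
with the left side of \eqref{claim} becomes
$$\sum_{i\in I,\ l\in P}\hbar^{1-|I|}\,
\ell\big(f_{il}\,\Phi_{I\setminus i}(\Omega_{il}\chi_{(i)}E)\big).$$
Now apply the same identity to $F=\chi_{(i)}\Theta_{I\setminus i}(E)$, which
does not depend on $z_i$. The commutator of $T$ with the right side of
\eqref{claim} becomes the same sum with $\Theta_{I\setminus i}$ in place of
$\hbar^{1-|I|}\Phi_{I\setminus i}$. Again the two agree by induction.
\end{proof}

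\subsection{End of the proof}
By Lemma~\ref{chev} we may assume \eqref{star}. Let $\tau$ be the involution
$x\lambda^i\mapsto(-1)^i\sigma(x)\lambda^i$ of $L$. It fixes $\chi/\lambda$.
So it acts on $C^\bullet(\fn)$ and commutes with $\delta$ and $T$. Let it
act by $\sigma$ on $V$ and by $-\sigma$ on $W(\fp)$. Then
$S\mapsto S_{(0)}\chi$ is $\tau$-equivariant.

On the degree $i$ part of $\fz_+$ the involution $\tau$ acts by
$(-1)^{i+1}$. Write $H^p_i$ for the degree $i$ part of
$H^p(C^\bullet(\fn))$. By Proposition~\ref{classical}a),
\begin{equation}\label{sign}
\tau\ \text{acts on}\ H^p_i\ \text{by}\ (-1)^{i+p}.
\end{equation}

Fix $j$ and put $\varepsilon=(-1)^{j+1}$. By Proposition~\ref{classical}c),
$\tau$ acts on $\overline{\CI}_j$ by $\varepsilon$. Take an element of
$\overline{\CI}_j$. By Proposition~\ref{classical}b) we can choose a lift
$S\in V$ and a vector $Y\in W(\fp)$, both invariant and of eigenvalue
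$\varepsilon$, such that
\begin{equation}\label{step}
\hbar^{-1}S_{(0)}\chi-TY=\hbar^nE
\end{equation}
with $n=1$. We show how to pass from $n$ to $n+1$.

By Proposition~\ref{serre}a), for each $d$ the vector $\hbar^{n+1}D(E)$ lies
in the image of $T$. Hence so does $D(E)$. By Proposition~\ref{serre}b), the
reduction of $E$ satisfies the hypothesis of Lemma~\ref{extend}. Let
$\widetilde E$ and $\omega$ be the cochains given by that lemma, projected
to the $\varepsilon$-eigenspace. They have degrees $j+1$ and $j$.

By \eqref{sign}, $\tau$ acts on $H^2_j$ by $-\varepsilon$. Hence
$\omega=\delta Y'$ with $Y'$ of eigenvalue $\varepsilon$. Then
$\widetilde E-TY'$ is a cocycle. Since $\tau$ acts on $H^1_{j+1}$ by
$-\varepsilon$ as well, this cocycle equals $\delta S'$ for some $S'$ of
eigenvalue $\varepsilon$.

By \eqref{d0}, the reduction of $E$ therefore equals that of
$\hbar^{-1}S'_{(0)}\chi$ up to an element $TY''$ with $Y''$ invariant. Lift
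$S'$ and $Y''$ to invariant vectors of eigenvalue $\varepsilon$. Replacing
$S$ by $S-\hbar^nS'$ and $Y$ by $Y+\hbar^nY''$ gives \eqref{step} with
$n+1$ in place of $n$. These corrections converge, so
$\CI_j\to\overline{\CI}_j$ is surjective.

By \eqref{kerT} and \eqref{GL}, $\CI_j$ is the kernel of a map between free
$R$-modules of finite rank. So it is free and saturated, and
$\CI_j/\hbar\CI_j=\overline{\CI}_j$. Its rank is $\dim(\fz\cap\fg_j)$ by
Proposition~\ref{classical}. This proves a).

It follows that $\sigma$ acts on $\CI_j$ by $(-1)^{j+1}$. Then it acts on
$[\CI_i,\CI_j]$ by $(-1)^{i+j}$, and on $\CI_{i+j}$ by $(-1)^{i+j+1}$. Since
$[\CI_i,\CI_j]\subset\CI_{i+j}$, this proves b). \qed

\section{Affine Gelfand--Tsetlin bases of types $B$, $C$, $D$}\label{gt}

\subsection{Zero modes}
We use the change of coordinate $z=e^x$ of \cite[Section 4.2]{z}. It
assigns to $S\in V$ a field $S[x]=\sum_sS[s]e^{-sx}$ on any highest weight
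module, in such a way that
$$u[s]=u_s,\qquad (TS)[x]=\partial_xS[x],\qquad
[S[0],S'[s]]=(S_{(0)}S')[s].$$
Modulo $\hbar$, the field $S[x]$ is the differential polynomial $S$
evaluated on the fields $u[x]$. The operator $S[0]$ preserves the energy
and depends only on the class of $S$ in $V/TV$. Commuting classes give
commuting operators.

\subsection{The Gelfand--Tsetlin algebra}
We apply Theorem~\ref{main} to two families of involutions:
$$\begin{array}{llll}
\fg=\fsl_m,&\fk=\fso_m,&\chi=\operatorname{diag}(1,\dots,1,1-m),
&\fm=\fso_{m-1};\\
\fg=\fsl_{2m},&\fk=\fsp_{2m},&\chi=\operatorname{diag}(1,\dots,1,1-m,1-m),
&\fm=\fsp_{2m-2}\oplus\fsp_2.
\end{array}$$
Here $m\geq2$, and in the second line the last two coordinates span a
symplectic plane. In both cases $\fz=\BC\chi$. So the coset of $(\fk,\fm)$
has one integral of motion $S_j$ of each odd spin $j$. We choose it rational
in $\hbar$ and with nonzero classical limit.

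For $\fs=\fso_n$ consider the pairs $(\fso_m,\fso_{m-1})$ with
$2\leq m\leq n$. For $\fs=\fsp_{2n}$ consider the pairs
$(\fsp_{2m},\fsp_{2m-2}\oplus\fsp_2)$ with $2\leq m\leq n$, together with
the pairs $(\fso_3,\fso_2)$ and $(\fso_2,0)$ inside each of the $n$ diagonal
copies of $\fsp_2\simeq\fso_3$.

Let the level $k$ of $\widehat\fs$ be an indeterminate. For each pair, the
induced level on $\fk$ determines $\hbar$ as a nonconstant rational function
of $k$. The {\em affine Gelfand--Tsetlin algebra} of $\fs$ is generated by
the operators $S_j[0]$ for all these pairs and all odd $j$.

This algebra is commutative. Within one pair this is Theorem~\ref{main}b).
For two different pairs, either the $\fk$ of one lies in the $\fm$ of the
other, or the two affine algebras commute.

For every pair, a Cartan subalgebra $\ft$ of $\fm$ contains a regular
element of $\fk$. We use such elements to choose positive roots compatibly
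along the chain. Let $M$ be the universal Verma module over $\widehat\fs$.
Its level and the coordinates of its highest weight are independent
variables, and we take it over the algebraic closure of the field they
generate.

\begin{thm}\label{basis}
The affine Gelfand--Tsetlin algebra of $\fso_n$ or $\fsp_{2n}$ is
diagonalizable on $M$, and its joint eigenspaces are one-dimensional.
\end{thm}

We first compute the quadratic terms of the Hamiltonians. Fix one of the
pairs $(\fk,\fm)$ and write $\fk=\fm\oplus\fv$. Decompose $J=J_\fm+v$
accordingly, and put $\mathsf D=\partial+\ad J_\fm$.

\begin{lem}\label{quad}
Modulo $\hbar$ and total derivatives,
$$S_j=\frac{c_j}2\,(v,\mathsf D^{j-1}v)+(\text{terms of degree at least }3
\text{ in }v),\qquad c_j\neq0.$$
\end{lem}

\begin{proof}
The invariants in $A$ are the $\fm$-invariant polynomials in the
$\mathsf D^av$. Terms linear in $v$ are total derivatives. The only
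symmetric invariant form on $\fv$ is $(\ ,\ )$, up to a scalar. A skew form
contributes a total derivative, since $j-1$ is even. So $S_j$ has the stated
form for some constant $c_j$.

Suppose that $c_j=0$, and write $\delta S_j=TY$ as in
Proposition~\ref{classical}c). Then $TY$ has no terms of degree at most one
in the variables of $A$. Let $Y^0$ and $Y^1$ be the constant and linear
parts of $Y$. The part $Y^0$ is supported in $\lambda$-degree $j$.

For $i<j$ we get $\partial Y^1(x\lambda^i)=Y^1([\chi,x]\lambda^{i-1})$, where
the right side is zero if $i=1$. By induction $Y^1=0$. For $i=j$ we then get
$Y^0([J,x]\lambda^j)=0$ for all $x\in\fp$. Since $[\fk,\fp]=\fp$, this forces
$Y^0=0$. So $Y$ vanishes at the origin, and its class is zero. This
contradicts the choice of $S_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{basis}]
Fix a pair $(\fk,\fm)$, and let $M_\fk$ be the universal Verma module over
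$\widehat\fk$. Its weight spaces for $\ft$ and the energy are
finite-dimensional. It is free over the negative nilpotent subalgebra of
$\widehat\fm$.

All its weights are generic. By the Kac--Kazhdan theorem \cite{kk}, it is
therefore a direct sum of irreducible Verma modules over $\widehat\fm$, each
of which is again universal. The total multiplicity space is the space $M'$
of coinvariants of that nilpotent subalgebra.

The operators $S_j[0]$ commute with $\widehat\fm$. We claim that they have
simple joint spectrum on $M'$. Granting this, every joint eigenspace in
$M_\fk$ is a single universal Verma module over $\widehat\fm$, and the
theorem follows by descending along the chain.

Fix a finite sum of weight spaces of $M'$. In a PBW basis, the matrices of
the $S_j[0]$ on it are polynomial in the highest weight, with coefficients in
$\BC(\hbar)$. So it suffices to find one highest weight for which some linear
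combination of them has distinct eigenvalues.

Take the highest weight $\Lambda/\hbar$ with $\Lambda\in\ft$ very general.
Thus $u_0$ acts on the highest vector by $(\Lambda,u)$ for $u$ in the Cartan
subalgebra of $\fk$. The weights $\mu$ of $\ft$ on $\fv$ have multiplicity
one; let $v^\mu$ be weight vectors. The PBW monomials span an $R$-lattice in
$M'$. Modulo $\hbar$ it is the polynomial ring in the variables
\begin{equation}\label{modes}
v^\mu_{-s},\qquad\text{where } s>0,\ \text{ or } s=0\text{ and }\mu<0.
\end{equation}

Let $\gamma_j$ be the eigenvalue of $S_j[0]$ on the highest vector. Modulo
$\hbar$, the operator $(S_j[0]-\gamma_j)/\hbar$ is a derivation of this
polynomial ring. It is induced by the Hamiltonian flow
$$J\longmapsto(\partial+\ad J)\frac{\delta S_j}{\delta J},$$
evaluated at $J_\fm=\Lambda$. By Lemma~\ref{quad}, this flow sends $v$ to
$c_j\mathsf D^jv$ plus terms of higher degree in $v$. So the derivation is
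triangular with respect to the polynomial degree. Its diagonal entry at the
monomial $\prod(v^\mu_{-s})^{d_{\mu,s}}$ is
\begin{equation}\label{eigen}
c_j\sum_{\mu,s}d_{\mu,s}\,p_{\mu,s}^{\,j},\qquad
p_{\mu,s}=s-\mu(\Lambda).
\end{equation}

The numbers \eqref{eigen}, for all odd $j$, determine the rational function
$$\prod_{\mu,s}\Big(\frac{1+p_{\mu,s}t}{1-p_{\mu,s}t}\Big)^{d_{\mu,s}}.$$
For the indices in \eqref{modes} the $p_{\mu,s}$ are distinct and nonzero,
and no two of them are opposite. So no factors cancel, and this function
determines all the $d_{\mu,s}$. Hence a suitable linear combination of the
operators $(S_j[0]-\gamma_j)/\hbar$ has distinct eigenvalues modulo $\hbar$
on the chosen subspace. This proves the claim.
\end{proof}

\begin{rem}
The collections $(d_{\mu,s})$, one for each pair in the chain, play the role
of the collections $(d_{ij})$ that label the fixed points in \cite{t}.
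Formula \eqref{eigen} gives the eigenvalues only to leading order in
$\hbar$.
\end{rem}

We end with a conjecture. Condition \eqref{star} was used only in the last
step of the proof of Theorem~\ref{main}. Without it, the same argument
places the obstructions in $\fz_+^*$ and $\Lambda^2\fz_+^*$, but we have not
shown that they vanish.

\begin{conj}
Theorem~\ref{main} holds for every automorphism $\theta$ of finite order and
every nonzero semisimple $\chi\in\fg_1$.
\end{conj}

\end{document}
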